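\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[Ergodicity of stochastic electrodiffusion]{Exponential Ergodicity of the Stochastic Nernst-Planck-Navier-Stokes System for Arbitrary Ionic Species}
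\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ ionic species with arbitrary valences and diffusivities in a two-dimensional viscous fluid driven by a body force and an additive noise. On the torus, and on bounded domains with electroneutral Dirichlet data, we prove that the concentrations converge to constants at a deterministic exponential rate that is independent of the fluid. The coupled system is then uniquely ergodic, or exponentially mixing, exactly when the Navier-Stokes equations with the same forcing are. Nothing is assumed to be small or large, and four forced modes suffice on the torus. Exponential mixing persists when some species are blocked at the boundary, provided their mass is small. This restriction cannot simply be dropped: for two blocked species with any ratio of diffusivities other than one, we construct an example with zero noise in which the fluid alone is globally stable but the coupled system has two invariant measures. We also prove that an invariant measure exists for all constant selective boundary data, electroneutral or not.
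\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a fluid are carried by the flow, diffuse, and drift in the electric field that they create. That field acts back on the fluid. When the fluid is stirred at random, one would like to know whether the mixture reaches a unique statistical equilibrium, and how fast. Abdo, Hu and Lin \cite{AHL} answered these questions under restrictions on the species and on the sizes of the data. We remove those restrictions, and we show that blocking walls can produce a real obstruction.

\subsection{The Stochastic Nernst-Planck-Navier-Stokes System}

Let $\OO$ be a bounded connected planar domain with smooth boundary, or the torus $\TT^2$. The S-NPNS system for the divergence-free velocity $u$ and the concentrations $c=(c_1,\dots,c_N)$ is
\begin{equation}\label{sys}
\begin{aligned}
&du+(Au+B(u,u))\,dt=\big(f-\mathcal P(\rho\na\Phi)\big)\,dt+g\,dW,\\
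&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot(\na c_i+z_ic_i\na\Phi),\qquad
-\Delta\Phi=\rho=\sum_{i=1}^Nz_ic_i .
\end{aligned}
\end{equation}
Here $\mathcal P$ is the Leray projector, $A$ is the Stokes operator, and $B(u,u)=\mathcal P(u\cdot\na u)$. The diffusivities $D_i>0$ and the valences $z_i\in\mathbb R$ are arbitrary. On a bounded domain we fix $0\le M\le N$ and impose on $\pa\OO$
\begin{equation}\label{bc}
u=0,\qquad \Phi=0,\qquad c_i=\gamma_i\ \ (i\le M),\qquad (\na c_i+z_ic_i\na\Phi)\cdot n=0\ \ (i>M),
\end{equation}
with constants $\gamma_i>0$. Any other constant boundary value of $\Phi$ gives the same dynamics. The species with $i>M$ are \emph{blocked}. Their spatial means are conserved, and we denote these means by $\gamma_i>0$ as well. On the torus we put $M=0$, so that every $\gamma_i$ is a mean. We write
\[
\gamma=(\gamma_1,\dots,\gamma_N),\qquad \mm=|\OO|\sum_{i>M}\gamma_i .
\]
The data are \emph{electroneutral} if
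\begin{equation}\label{EN}
\sum_{i=1}^Nz_i\gamma_i=0 .
\end{equation}
This is automatic on the torus. Under \eqref{EN} the set $\{c=\gamma\}$ is invariant, and on it \eqref{sys} reduces to the stochastic Navier-Stokes equations
\begin{equation}\label{sns}
dv+(Av+B(v,v))\,dt=f\,dt+g\,dW .
\end{equation}

\subsection{Literature}

Global regularity and convergence to equilibrium for the unforced planar system were proved in \cite{BFS,CI}. See \cite{AI} for the torus, and \cite{AL,A26} for exponential rates obtained from logarithmic Sobolev inequalities. Stochastic well-posedness is studied in \cite{QW,AHL}, and random attractors in \cite{WY}.

The strongest ergodic results that we know of are those of \cite{AHL}. All of them assume \eqref{EN}.
\begin{itemize}
\item For $M=N$, invariant measures are constructed when the diffusivities are equal and the valences obey further conditions. Uniqueness is proved when the diffusivities are equal and large, the $|z_i|$ are equal, and the $\gamma_i$ are small.
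\item On the torus, invariant measures are constructed for general species with small means. Uniqueness is proved if, in addition, the diffusivities are large.
\item An exponential mixing rate is obtained on the torus for two species with valences $\pm1$ and a common large diffusivity.
\end{itemize}
In each uniqueness statement the noise must act on sufficiently many modes. When blocked species are present, \cite{AHL} proves that the concentrations decay if both $\gamma$ and $c(0)-\gamma$ are small.

\subsection{Main Results}

We distinguish three settings:
\begin{itemize}
\item[\textbf{(P)}] $\OO=\TT^2$;
\item[\textbf{(D)}] $\OO$ is a bounded domain, $M=N$, and \eqref{EN} holds;
\item[\textbf{(B)}] $\OO$ is a bounded domain, $M=0$, \eqref{EN} holds, and $\mm\le\mm_0$, where $\mm_0>0$ depends only on $\OO$ and the valences.
\end{itemize}
Settings (P) and (D) contain all the cases of \cite{AHL} in the list above.

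\smallskip
\noindent\textbf{Long-Time Dynamics of the Concentrations.}
In each setting, $c(t)\to\gamma$ in $L^2$ exponentially fast, for all initial data and with deterministic constants that do not depend on $f$ or $g$ (Theorem \ref{thm:relax}). The proof uses the sum of the ionic entropies, each divided by its diffusivity. Since this functional contains no electric energy, the velocity drops out of its evolution. The division by the diffusivities is not new. For two species it appears in the work of Constantin, Ignatova and Lee \cite{CIL1,CIL2}, and \cite{CIL1} proves exponential decay of the charge under electroneutral boundary conditions.

\smallskip
\noindent\textbf{Exponential Ergodicity.}
In each setting, the invariant measures of \eqref{sys} are exactly the products $\mu\otimes\delta_\gamma$ with $\mu$ invariant for \eqref{sns}. Moreover, \eqref{sys} is exponentially mixing if and only if \eqref{sns} is (Theorem \ref{thm:mix}). The hypothesis on the noise is therefore the weakest possible. In particular, the exponential ergodicity theorem of \cite{AHL} holds for all $N$, $z_i$ and $D_i$, on bounded domains as well as on the torus. On the torus it also holds for the four-mode noise of Hairer and Mattingly (Corollary \ref{cor}).

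\smallskip
\noindent\textbf{General Selective Boundary Conditions.}
An ergodic invariant measure exists for every choice of data in \eqref{bc}, with or without \eqref{EN} (Theorem \ref{thm:exist}). The main step is an estimate of the concentrations by the free energy dissipation alone, with no prior bound on the energy or the potential. It also gives exponential mixing for $0<M<N$ when \eqref{EN} holds and the blocked mass is small (Theorem \ref{thm:mixed}).

\smallskip
\noindent\textbf{Non-uniqueness for Blocked Species.}
One might expect \eqref{EN} alone to force relaxation to $\gamma$. This is false (Theorem \ref{thm:counter}). For any two blocked species with $D_1\ne D_2$, a suitable steady flow in an annulus sustains a nonconstant steady state. The mechanism is a Taylor dispersion matrix \cite{T} with negative determinant. Shear dispersion of locally neutral electrolytes is studied in \cite{Ding}, and \cite{PW} proves stability of electroneutral Couette states for arbitrary diffusivities. In our example the charged layers along the blocking walls are essential.

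\smallskip
Two questions are left open. We do not prove uniqueness when \eqref{EN} fails. Also, our counterexample has $g=0$, and we do not know whether a nondegenerate noise restores uniqueness for large blocked masses.

\subsection{Organization of the Paper}
Section \ref{sec:pre} fixes notation and derives the energy identities. Section \ref{sec:relax} treats the decay of the concentrations, and Section \ref{sec:mix} treats mixing. Section \ref{sec:general} deals with general boundary data. The counterexample is built in Section \ref{sec:counter}, from a shear profile constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Functional Settings.}
We write $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Let $H$ be the space of divergence-free $L^2$ fields that are tangent to the boundary, or mean-free on the torus. Let $V$ be the domain of $A^{1/2}$, let $\mu_1>0$ be the first eigenvalue of $A$, and let $\Pi_n$ be the projection onto the first $n$ eigenfunctions. The phase space is the Polish space
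\[
\XX=\Big\{\omega=(u,c)\in H\times (L^2)^N:\ c_i\ge0\ \text{for all } i,\quad \int_\OO c_i\,dx=\gamma_i|\OO|\ \text{ for } i>M\Big\}.
\]
Define
\[
E_i=\int_\OO\Big(c_i\log\frac{c_i}{\gamma_i}-c_i+\gamma_i\Big)dx,\qquad
I_i=4\|\na\sqrt{c_i}\|^2,\qquad
\DD_i=\|2\na\sqrt{c_i}+z_i\sqrt{c_i}\,\na\Phi\|^2 ,
\]
and put $I=\sum_iI_i$ and $\DD=\sum_i\DD_i$. We shall use the inequalities
\begin{gather}
\|\na\Phi\|_4\le C\|\rho\|_{4/3}\le C\|\rho\|_1^{1/2}\|\rho\|^{1/2},\label{ell}\\
\|c_i-\gamma_i\|^2\le C\|\na c_i\|_1^2\le C\|c_i\|_1I_i,\qquad
\|c_i\|_1\le E_i+2\gamma_i|\OO|,\label{sob}
\end{gather}
with $C=C(\OO)$. The first line follows from $W^{2,4/3}$ elliptic regularity and the embedding $W^{1,4/3}\subset L^4$. The second follows from the Sobolev-Poincar\'e inequality for $W^{1,1}\subset L^2$ and from $x\le(x\log x-x+1)+2$.

\smallskip
\noindent\textbf{Stochastic Settings.}
Throughout, $f\in H$ and $g\,dW=\sum_kg_k\,dW_k$, where the $W_k$ are independent Brownian motions and $g_k\in V$ satisfy $\sum_k\|\na g_k\|^2<\infty$. We put $\|g\|^2=\sum_k\|g_k\|^2$.

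We take the following from \cite[Sections 3, 5 and 7]{AHL}. For every $\omega_0\in\XX$ there is a unique global pathwise weak solution. It stays in $\XX$ and belongs to $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for every $T$. Its transition kernels $P_t$ are Feller. The proof of the Feller property in \cite{AHL} is a Gronwall estimate for the difference of two solutions, and it does not use \eqref{EN}. The paths are continuous in $\XX$ by the Lions-Magenes lemma, so the strong Markov property holds.

We denote the transition kernels of \eqref{sns} by $Q_t$. On both $\XX$ and $H$, we let $\WW$ be the Wasserstein distance associated with the metric $\|\cdot-\cdot\|\wedge1$.

\begin{lem}\label{lem:id}
Almost surely, $\sqrt{c_i}\in L^2(0,T;H^1)$ for every $T$, the function $E_i$ is absolutely continuous in time, and
\begin{equation}\label{ent}
\frac1{D_i}\frac{dE_i}{dt}+I_i+z_i(\na c_i,\na\Phi)=0 .
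\end{equation}
The free energy $\FF=\|u\|^2+\|\na\Phi\|^2+2\sum_iE_i$ satisfies
\begin{equation}\label{free}
d\FF+2\Big(\|\na u\|^2+\sum_iD_i\DD_i\Big)dt=\big(2(f,u)+\|g\|^2\big)dt+2(g,u)\,dW .
\end{equation}
\end{lem}

\begin{proof}
The admissible test functions for the $i$th equation are $H^1_0$ if $i\le M$ and $H^1$ otherwise. Both $c_iu$ and $c_i\na\Phi$ belong to $L^2_tL^2_x$. We may therefore test with $\log\frac{c_i+\delta}{\gamma_i+\delta}$ for $\delta>0$ and use the chain rule. The transport term vanishes, and the remaining terms are
\[
-D_i\int_\OO\frac{|\na c_i|^2}{c_i+\delta}\,dx-D_iz_i\int_\OO\frac{c_i}{c_i+\delta}\na c_i\cdot\na\Phi\,dx .
\]
Integrate in time and let $\delta\to0$. Monotone and dominated convergence give the first assertions. Next, testing with $z_i\Phi$ and summing gives
\[
\frac12\frac d{dt}\|\na\Phi\|^2=(\rho\na\Phi,u)-\sum_iD_iz_i(\na c_i+z_ic_i\na\Phi,\na\Phi).
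\]
Together with \eqref{ent} and It\^o's formula for $\|u\|^2$, this yields \eqref{free}.
\end{proof}

Set $K=1+\|g\|^2+4\mu_1^{-1}\|f\|^2$ and $\eta=\mu_1/(4+4\|g\|^2)$. We have $2(f,u)+\|g\|^2\le\frac14\|\na u\|^2+K$. The martingale in \eqref{free} has quadratic variation at most $\eta^{-1}\int_0^t\|\na u\|^2ds$. By the exponential martingale inequality, for each $a>0$ the following holds with probability at least $1-e^{-\eta a}$:
\begin{equation}\label{mart}
\int_0^t\Big(\|\na u\|^2+2\sum_iD_i\DD_i\Big)ds\le\FF(0)+Kt+a\qquad\text{for all }t\ge0 .
\end{equation}
The same bound holds for \eqref{sns}, with $\FF=\|v\|^2$ and $\DD_i=0$.

\section{Asymptotic Behavior of the Ionic Concentrations}\label{sec:relax}

Put $\ell(\omega)=\log(2+\|\omega\|)$ in settings (P) and (B), and $\ell(\omega)=\log^2(2+\|\omega\|)$ in setting (D).

\begin{Thm}\label{thm:relax}
Assume (P), (D) or (B). There are constants $\lambda,C>0$, depending only on $\OO$ and the $z_i,D_i,\gamma_i$, such that for every $\omega_0\in\XX$, almost surely,
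\begin{align}
\|c(t)-\gamma\|^2&\le e^{C\ell(\omega_0)-\lambda t}&&\text{for all } t\ge C\ell(\omega_0),\label{decay}\\
\int_t^\infty\|\na\Phi\|_4^4\,ds&\le e^{C\ell(\omega_0)-\lambda t}&&\text{for all } t\ge0 .\label{force}
\end{align}
\end{Thm}

\begin{proof}
The proof has three steps. We write $\ell=\ell(\omega_0)$, and we allow $\lambda$ to decrease from line to line.

\step{Step 1. The weighted entropy.}
Let $\EE=\sum_iE_i/D_i$. Summing \eqref{ent} gives
\[
\EE'+I+(\na\rho,\na\Phi)=0 .
\]
On the torus, $(\na\rho,\na\Phi)=\|\rho\|^2$. Now consider a bounded domain with \eqref{EN} and any $M$, and put $\xi=\sum_{i>M}z_i(c_i-\gamma_i)$. Then $\rho-\xi\in H_0^1$, so
\[
(\na\rho,\na\Phi)=\|\rho\|^2-(\xi,\rho)+(\na\xi,\na\Phi).
\]
By \eqref{sob}, $\|\xi\|\le C(\mm I)^{1/2}$ and $\|c_i\|\le C\mm+C(\mm I)^{1/2}$ for $i>M$. H\"older's inequality gives $\|\na c_i\|_{4/3}\le\|c_i\|^{1/2}I_i^{1/2}$. Using \eqref{ell}, we obtain
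\[
|(\xi,\rho)|+|(\na\xi,\na\Phi)|\le C\mm^{1/2}I^{1/2}\|\rho\|+C\mm^{1/4}\|\rho\|_1^{1/2}I^{3/4}\|\rho\|^{1/2}.
\]
Hence
\begin{equation}\label{kappa}
\EE'+(1-\kappa)(I+\|\rho\|^2)\le0,\qquad\kappa=C_0\big(\mm^{1/2}+\mm^{1/4}\|\rho\|_1^{1/2}\big),
\end{equation}
where $C_0$ depends only on $\OO$ and the valences. In (D) we have $\kappa=0$. If $M=0$, then $\|\rho\|_1\le\mm\max_i|z_i|$, and we choose $\mm_0$ so that $\kappa\le\frac12$ in (B). In all three settings, therefore,
\begin{equation}\label{key}
\EE'+\tfrac12(I+\|\rho\|^2)\le0 .
\end{equation}

\step{Step 2. Decay of the entropy.}
From $x\log x-x+1\le(x-1)^2$ and \eqref{sob},
\begin{equation}\label{lsi}
E_i\le C(\OO)\,\gamma_i^{-1}\|c_i\|_1I_i .
\end{equation}
For $i>M$ this reads $E_i\le CI_i$. In (P) and (B) it follows that $\EE$ decays exponentially.

For $i\le M$, the inequalities of Sobolev and Poincar\'e applied to $\sqrt{c_i}-\sqrt{\gamma_i}$ give $\|c_i\|_1+\|c_i\|\le J:=C(1+I_i)$. Apply Jensen's inequality with the probability measure $c_i\,dx/\|c_i\|_1$. Since $m\mapsto m\log(1+b/m)$ is increasing for $b>0$,
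\[
E_i\le C+\|c_i\|_1\log\Big(1+\frac{\|c_i\|^2}{\gamma_i\|c_i\|_1}\Big)\le C+J\log(1+J/\gamma_i).
\]
We use this bound when $I_i\ge1$ and \eqref{lsi} when $I_i\le1$. The result is $\EE\le CI\log(2+I)$. Considering separately $I\le\EE$ and $I>\EE$, we deduce $\EE\le CI\log(2+\EE)$. By \eqref{key}, $\EE$ falls below $1$ within time $C\log^2(2+\EE(0))$, and it decays exponentially afterwards.

Since $\EE(0)\le C(1+\|\omega_0\|^2)$, in every setting we have
\begin{equation}\label{Edecay}
\EE(t)\le e^{C\ell-\lambda t}\qquad(t\ge0).
\end{equation}

\step{Step 3. Decay in $L^2$.}
Let $y=\|c-\gamma\|^2$ and $F=\|\na\Phi\|_4^4$. By \eqref{ell} and \eqref{sob}, $F\le C(1+\EE)^2\|\rho\|^2$ and $y\le C(1+\EE)I$. Thus \eqref{key} gives
\begin{equation}\label{tails}
\int_t^\infty(F+y)\,ds\le C(1+\EE(t))^2\EE(t),
\end{equation}
and \eqref{force} follows from \eqref{Edecay}.

Testing the $i$th equation with $c_i-\gamma_i$ gives
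\[
\frac1{2D_i}\frac d{dt}\|c_i-\gamma_i\|^2+\|\na c_i\|^2\le C\big(\|c_i-\gamma_i\|_4\|\na\Phi\|_4+\|\na\Phi\|\big)\|\na c_i\|.
\]
By \eqref{EN}, $\|\na\Phi\|^2\le Cy$. The inequalities of Ladyzhenskaya and Young then yield $y'\le C(1+F)y$. If $\EE(t)\le1$, this and \eqref{tails} imply $y(t+1)\le Cy(s)$ for all $s\in[t,t+1]$. Averaging in $s$ gives $y(t+1)\le C\EE(t)$. Now \eqref{decay} follows from \eqref{Edecay}.
\end{proof}

\section{Unique and Exponential Ergodicity}\label{sec:mix}

We say that \eqref{sns} is \emph{exponentially mixing} if it has an invariant probability measure $\mu$ such that, for each $R>0$, there are $C_R,r_R>0$ with
\begin{equation}\label{M}
\WW(Q_t(v,\cdot),\mu)\le C_Re^{-r_Rt}\qquad\text{for all }t\ge0\text{ and all }v\in V\text{ with }\|\na v\|\le R .
\end{equation}

\begin{Thm}\label{thm:mix}
Assume (P), (D) or (B), and let $f$ and $g$ be arbitrary.
\begin{enumerate}
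\item[(i)] The invariant probability measures of \eqref{sys} are exactly the measures $\mu\otimes\delta_\gamma$ with $\mu$ invariant for \eqref{sns}.
\item[(ii)] Condition \eqref{M} holds if and only if there are $C,r>0$ such that
\begin{equation}\label{mixing}
\WW(P_t(\omega_0,\cdot),\mu\otimes\delta_\gamma)\le Ce^{\ell(\omega_0)}e^{-rt}\qquad\text{for all }t\ge0,\ \omega_0\in\XX .
\end{equation}
In that case $\mu\otimes\delta_\gamma$ is the only invariant probability measure.
\end{enumerate}
\end{Thm}

In (P) and (B) the prefactor in \eqref{mixing} is $C(2+\|\omega_0\|)$. By (i), the invariant measures of \eqref{sys} have exactly the regularity of those of \eqref{sns}.

\begin{cor}\label{cor}
For all $N$, $z_i$ and $D_i$, the system \eqref{sys} has a unique invariant probability measure and satisfies \eqref{mixing} in each of the following cases.
\begin{enumerate}
\item[(a)] One of (P), (D), (B) holds and $\Pi_nH\subset\operatorname{range}(g)$. Here $n$ is a sufficiently large integer that depends only on $\OO$, $\|f\|$ and $\|g\|$.
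\item[(b)] Setting (P) holds, and the noise is translation invariant and acts on a finite symmetric set of Fourier modes. This set generates $\mathbb Z^2$ and contains two vectors of different lengths, and $f$ lies in the span of the forced modes. An example is $f=0$ with the modes $\pm(1,0),\pm(1,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), equation \eqref{sns} satisfies $\WW(Q_t(v,\cdot),\mu)\le C(1+\|v\|^2)e^{-rt}$; see \cite{O}, \cite[Section 4]{BKS} and \cite[Chapter 3]{KS}. In case (b), the same bound holds with the prefactor $C\exp(C\|\na v\|^2)$, by \cite[Theorems 1.4 and 3.4]{HM}. Each of these bounds implies \eqref{M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
The proof has three steps.

\step{Step 1. Invariant measures.}
If $\pi$ is invariant, then \eqref{decay} and dominated convergence give
\[
\int(\|c-\gamma\|\wedge1)\,d\pi=\lim_{t\to\infty}\int\E\big(\|c(t)-\gamma\|\wedge1\big)\,d\pi=0 .
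\]
On $\{c=\gamma\}$ the system is \eqref{sns}, so (i) follows. For the same reason, \eqref{mixing} implies \eqref{M}. Estimate \eqref{mixing} clearly implies uniqueness. It remains to deduce \eqref{mixing} from \eqref{M}.

\step{Step 2. Return to a ball of $V$.}
Let $F=\|\na\Phi\|_4^4$, so that $F\le C\|c-\gamma\|^4$. For $w\in V$, integration by parts gives
\begin{equation}\label{maxwell}
|(\rho\na\Phi,w)|=|(\na\Phi\otimes\na\Phi,\na w)|\le F^{1/2}\|\na w\| .
\end{equation}
By It\^o's formula,
\begin{equation}\label{ito}
d\|u\|^2+\tfrac32\|\na u\|^2dt\le(K+4F)\,dt+2(g,u)\,dW .
\end{equation}
In particular,
\[
\E\|u(t)\|^2\le e^{-\mu_1t}\|u_0\|^2+\frac K{\mu_1}+4\,\E\int_0^te^{-\mu_1(t-s)}F\,ds .
\]
We split the last integral at $t/2$ and apply Theorem \ref{thm:relax}. This gives a deterministic time $T_1=C\ell(\omega_0)$ such that, for $t\ge T_1$,
\begin{equation}\label{T1}
\E\|u(t)\|^2\le C,\qquad F(t)\le1,\qquad \|c(t)-\gamma\|^2+\int_t^\infty F\,ds\le e^{-\lambda(t-T_1)} .
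\end{equation}
The last two bounds hold almost surely. None of the constants depends on $\omega_0$.

Let $R^2=2(K+4+\mu_1)$. For $s\ge T_1$, let $\tau$ be the first time $t\ge s$ at which $\|\na u(t)\|\le R$. This is the hitting time of a closed subset of $H$. On $[s,\tau)$, the drift of $\|u\|^2$ in \eqref{ito} is at most $-\mu_1(1+\|u\|^2)$. Hence $e^{\mu_1(t\wedge\tau-s)}(1+\|u(t\wedge\tau)\|^2)$ is a supermartingale for $t\ge s$, and
\begin{equation}\label{return}
\PP(\tau>s+a)\le Ce^{-\mu_1a}\qquad(a\ge0).
\end{equation}

\step{Step 3. Comparison with the Navier-Stokes flow.}
Let $\theta\in(0,1)$, to be fixed below. Given $t>T_1$, define $h$ and $s$ by
\[
s=T_1+h,\qquad t=s+2\theta h .
\]
On the event $G=\{\tau\le s+\theta h\}$, let $v$ solve \eqref{sns} on $[\tau,\infty)$ with the same noise and with $v(\tau)=u(\tau)$. By \eqref{maxwell} and Ladyzhenskaya's inequality,
\[
\frac d{dt}\|u-v\|^2\le C_1\|\na v\|^2\|u-v\|^2+F .
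\]
Apply \eqref{mart} to $v$, conditionally on the past at time $\tau$, with $a=\theta h$. Outside an event of probability at most $e^{-\eta\theta h}$,
\[
\int_\tau^t\|\na v\|^2\le\mu_1^{-1}R^2+(2K+1)\theta h .
\]
Choose $\theta$ so that $C_1(2K+1)\theta\le\lambda/2$. Gronwall's inequality and \eqref{T1} then give $\|u(t)-v(t)\|^2\le Ce^{-\lambda h/2}$ on $G$, outside that event.

On $G$, the conditional law of $v(t)$ given the past at time $\tau$ is $Q_{t-\tau}(u(\tau),\cdot)$. Here $t-\tau\ge\theta h$ and $\|\na u(\tau)\|\le R$, so \eqref{M} applies. Combining it with \eqref{T1} and \eqref{return}, we find
\[
\WW(P_t(\omega_0,\cdot),\mu\otimes\delta_\gamma)\le C\big(e^{-\mu_1\theta h}+e^{-\eta\theta h}+e^{-\lambda h/4}+e^{-r_R\theta h}\big)\le Ce^{-r(t-T_1)} .
\]
Since $\WW\le1$, the final bound also holds for $t\le T_1$, and it remains true when $r$ is decreased. Taking $r$ so small that $rT_1\le\ell(\omega_0)$ gives \eqref{mixing}.
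\end{proof}

\section{General Selective Boundary Conditions}\label{sec:general}

In this section $\OO$ is a bounded domain and $0\le M\le N$.

\subsection{Existence of Ergodic Invariant Measures}

\begin{Thm}\label{thm:exist}
Let $z_i$, $D_i$, $\gamma_i$, $f$ and $g$ be arbitrary; condition \eqref{EN} is not assumed. Then \eqref{sys}--\eqref{bc} has an ergodic invariant probability measure $\pi$ on $\XX$ with
\[
\int_\XX\Big(\|\na u\|^2+\log^2\Big(1+\sum_i\|\sqrt{c_i}\|_{H^1}\Big)\Big)d\pi<\infty .
\]
\end{Thm}

The theorem rests on the following stationary estimate.

\begin{prop}\label{prop:coercive}
Suppose that $c_i\ge0$ and $c_i,\sqrt{c_i}\in H^1$. Suppose also that $c_i$ has trace $\gamma_i$ for $i\le M$ and mean $\gamma_i$ for $i>M$. Then
\[
\sum_i\|\sqrt{c_i}\|_{H^1}\le\exp\big(C\sqrt{1+\DD}\big),
\]
where $C$ depends only on $\OO$, the valences, and an upper bound for the $\gamma_i$.
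\end{prop}

\begin{proof}
Let $d(x)=\operatorname{dist}(x,\pa\OO)$ and $P=\|\rho\|_1$. The proof has three steps.

\step{Step 1. Interior bound for the charge.}
Put $\sigma=\sum_iz_i^2c_i$, so that $|\rho|\le C\sigma$. We insert the weight $d^2$ in the integrals defining $\DD$, expand the squares, and integrate by parts:
\[
C\DD\ge\int_\OO d^2\big(\sigma|\na\Phi|^2+2\na\rho\cdot\na\Phi\big)dx
=\int_\OO\big(d^2\sigma|\na\Phi|^2+2d^2\rho^2-4d\rho\,\na d\cdot\na\Phi\big)dx .
\]
Since $4d|\rho||\na\Phi|\le d^2\sigma|\na\Phi|^2+C|\rho|$, we obtain
\begin{equation}\label{interior}
\|d\rho\|^2\le C(\DD+P).
\end{equation}

\step{Step 2. Bound for the total charge.}
Write $\rho=\rho_D+\rho_B$, where $\rho_D$ is the sum over $i\le M$ and $\rho_B$ is the sum over $i>M$. Then $\|\rho_B\|_1\le C$. Let $\Psi\ge0$ solve $-\Delta\Psi=|\rho_B|$ with zero boundary values, and let $\beta=\max_i|z_i|$. For $i\le M$ set
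\[
v_i=e^{-\beta\Psi/2}\sqrt{c_i},\qquad\Theta_i=z_i\Phi+\beta\Psi .
\]
Then $v_i^2-\gamma_i\in H^1_0$ and $-\Delta\Theta_i=z_i\rho+\beta|\rho_B|\ge z_i\rho_D$. Moreover,
\[
2\na v_i+v_i\na\Theta_i=e^{-\beta\Psi/2}\big(2\na\sqrt{c_i}+z_i\sqrt{c_i}\,\na\Phi\big).
\]
Keeping only the cross term in the square of the left side, we find
\[
\DD_i\ge2(\na v_i^2,\na\Theta_i)=2(v_i^2-\gamma_i,-\Delta\Theta_i)\ge2(z_iv_i^2,\rho_D)-C(1+P).
\]
Summing over $i\le M$ gives
\begin{equation}\label{good}
\int_\OO e^{-\beta\Psi}\rho_D^2\,dx\le C(1+\DD+P).
\end{equation}
On the other hand, Hardy's inequality gives
\[
\int_{\{\Psi>1\}}d^{-2}dx\le C\|\na(\Psi\wedge1)\|^2=C(|\rho_B|,\Psi\wedge1)\le C .
\]
We apply the Cauchy-Schwarz inequality with \eqref{interior} on $\{\Psi>1\}$, and with \eqref{good} on its complement:
\[
P\le\int_{\{\Psi>1\}}|\rho|\,dx+\int_{\{\Psi\le1\}}|\rho_D|\,dx+\|\rho_B\|_1\le C\sqrt{1+\DD+P}.
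\]
Hence $P+\|d\rho\|\le C\sqrt{1+\DD}$.

\step{Step 3. Bounds for the potential and the concentrations.}
The Dirichlet Green function of $\OO$ satisfies
\[
0\le G(x,y)\le C\log\big(1+Cd(x)/|x-y|\big).
\]
This follows by comparison with the Green function of the complement of an exterior tangent disk. Thus $G\le C$ for $|x-y|\ge d(x)/2$. On the remaining disk we have $d(y)\ge d(x)/2$, and the $L^2$ norm of $G(x,\cdot)$ there is at most $Cd(x)$. Consequently,
\[
\|\Phi\|_\infty\le C(P+\|d\rho\|)\le C\sqrt{1+\DD}.
\]
Let $w_i=e^{z_i\Phi/2}\sqrt{c_i}$. Then $4\|\na w_i\|^2\le e^{\beta\|\Phi\|_\infty}\DD_i$. For $i\le M$ the trace of $w_i$ is $\sqrt{\gamma_i}$, and for $i>M$ we have $\|w_i\|^2\le Ce^{\beta\|\Phi\|_\infty}$. Hence $\|w_i\|_{H^1}\le\exp(C\sqrt{1+\DD})$. A bound of the same form follows successively for $\|c_i\|_4$, for $\|\na\Phi\|_\infty$, and for the $H^1$ norm of $\sqrt{c_i}=e^{-z_i\Phi/2}w_i$.
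\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The sets
\[
\mathcal S_R=\Big\{\omega\in\XX:\ \|\na u\|+\sum_i\|\sqrt{c_i}\|_{H^1}\le R\Big\}
\]
are compact in $\XX$, because $H^1$ embeds compactly in $L^4$. By \eqref{free},
\[
\E\int_0^T(\|\na u\|^2+\DD)\,dt\le C(\FF(0)+KT).
\]
By Proposition \ref{prop:coercive} and Chebyshev's inequality, the measures $T^{-1}\int_0^TP_t(\omega_0,\cdot)\,dt$, $T\ge1$, are tight. The Feller property implies that any limit point as $T\to\infty$ is invariant. The integrand in the statement is lower semicontinuous, so its integral against this limit is finite. Almost every ergodic component of the limit has the required properties.
\end{proof}

\subsection{Ergodicity for Mixed Boundary Conditions}

\begin{Thm}\label{thm:mixed}
Let $0<M<N$, assume \eqref{EN}, and let $\Gamma^{-1}\le\gamma_i\le\Gamma$ for $i\le M$. There is $\mm_1>0$, depending only on $\OO$, $z_i$, $D_i$, $\Gamma$, $\|f\|$ and $\|g\|$, such that the following holds when $\mm\le\mm_1$. For every $\omega_0\in\XX$, $c(t)\to\gamma$ in $L^2$ exponentially fast almost surely, and Theorem \ref{thm:mix}(i) holds. If \eqref{M} holds, then
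\[
\WW(P_t(\omega_0,\cdot),\mu\otimes\delta_\gamma)\le Ce^{\eta\FF(0)}e^{-rt}
\]
for some $C,r>0$ independent of $\omega_0$.
\end{Thm}

\begin{proof}
We may assume $\mm\le1$. By Proposition \ref{prop:coercive}, there is $R$, independent of $\mm$, such that $\|\na u\|^2+2\sum_iD_i\DD_i\le K+1$ implies $\omega\in\mathcal S_R$. By \eqref{mart}, the hitting time $\tau$ of $\mathcal S_R$ satisfies
\[
\PP(\tau>T)\le e^{\eta(\FF(0)-T)}.
\]
By \eqref{lsi}, $\EE\le R'$ on $\mathcal S_R$, with $R'$ independent of $\mm$. By \eqref{sob}, $\|\rho\|_1\le C(1+\EE)$. We can therefore choose $\mm_1$ so that $\kappa\le\frac12$ in \eqref{kappa} whenever $\EE\le R'+1$. By continuity of $\EE$, every solution that starts in $\mathcal S_R$ then satisfies \eqref{key} for all times.

Steps 2 and 3 in the proof of Theorem \ref{thm:relax} use only \eqref{key} and \eqref{EN}, and the proof of Theorem \ref{thm:mix} uses only their conclusions. Hence \eqref{decay} and, under \eqref{M}, also \eqref{mixing} hold uniformly for initial data in $\mathcal S_R$. The strong Markov property at $\tau$, together with the bound on $\PP(\tau>t/2)$, gives all the assertions.
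\end{proof}

\section{The Two-Species Model: Non-uniqueness for Blocked Ions}\label{sec:counter}

We now show that Theorems \ref{thm:relax} and \ref{thm:mix} become false if the condition $\mm\le\mm_0$ is deleted from (B).

\begin{Thm}\label{thm:counter}
Let $N=2$, $M=0$ and $z_1>0>z_2$. Let $\gamma_1,\gamma_2>0$ satisfy \eqref{EN}, and let $D_1\ne D_2$. There is an annulus $\OO$ with the following property. For every $\delta>0$ there is a smooth $f\in H$, with $\|f\|\le C(\delta+\delta^2)$, such that the system with diffusivities $\delta D_1,\delta D_2$ and $g=0$ has a smooth steady state $(u,c)\in\XX$ with $c_1,c_2>0$ and $c\ne\gamma$.

For small $\delta$, equation \eqref{sns} has a globally exponentially attracting steady state and so satisfies \eqref{M}, while \eqref{sys} has at least two ergodic invariant measures.
\end{Thm}

\begin{proof}
The proof has five steps. In the first four we take $\delta=1$ and construct a nonconstant steady solution of the ionic equations in a prescribed flow. We index the species by $k=1,2$.

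\step{Step 1. The linearized problem.}
Put $a_k=z_k^2\gamma_k$. The steady ionic equations are invariant under the scaling
\[
(u,c,\Phi)(x)\mapsto\big(bu(bx),\,b^2c(bx),\,\Phi(bx)\big),
\]
so we may assume $a_1+a_2=1$. In terms of $q_k=z_k(c_k-\gamma_k)$ they read
\begin{equation}\label{steady}
u\cdot\na q_k=D_k\na\cdot\big(\na(q_k+a_k\Phi)+z_kq_k\na\Phi\big),\qquad-\Delta\Phi=q_1+q_2 .
\end{equation}
The normal fluxes vanish on $\pa\OO$, as does $\Phi$, and the $q_k$ have zero mean.

Let $(r,\theta)$ be polar coordinates. For $\eps,L>0$, let $\OO$ be the annulus $r=\eps^{-1}e^{\eps y}$, $|y|<L$. Take $u=e^{-\eps y}U(y)e_\theta$ with $U\in C_c^\infty(-L,L)$. This field is divergence-free, and
\[
\Delta=e^{-2\eps y}(\pa_y^2+\eps^2\pa_\theta^2),\qquad u\cdot\na=\eps e^{-2\eps y}U\pa_\theta .
\]
We linearize \eqref{steady} at $q=0$, set $m_k=q_k+a_k\Phi$, and consider the Fourier mode $e^{\ii j\theta}$. This gives
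\begin{equation}\label{mode}
\begin{gathered}
D_k(m_k''-\eps^2j^2m_k)=\ii\eps jUq_k,\qquad m_k'(\pm L)=0,\\
q_k=m_k-a_k\mathsf R_{\eps,j}(m_1+m_2).
\end{gathered}
\end{equation}
Here $\psi=\mathsf R_{\eps,j}h$ is the solution of
\[
-\psi''+(\eps^2j^2+e^{2\eps y})\psi=e^{2\eps y}h,\qquad\psi(\pm L)=0 .
\]
Put $\mathsf K=1-\mathsf R_{0,0}$, $\phi_\eps=1-\mathsf R_{\eps,0}1$, and $\phi=\phi_0=\cosh y/\cosh L$. The operator $\mathsf K$ is self-adjoint on $L^2(-L,L)$ and preserves parity. For even $S\in C_c^\infty(-L,L)$, define
\begin{equation}\label{flat}
S_\flat(y)=\int_{-L}^y\phi S',\qquad S_\sharp(y)=\int_{-L}^y\mathsf KS' .
\end{equation}
The integrands are odd, so both functions vanish at $\pm L$. Finally, let
\[
b_0=\frac1{D_1}-\frac1{D_2},\qquad b_1=\frac{a_1}{D_1}+\frac{a_2}{D_2},\qquad b_2=\frac{a_2}{D_1}+\frac{a_1}{D_2}.
\]
Since $D_1\ne D_2$, the number $\vartheta=a_1a_2b_0^2/(b_1b_2)$ is positive. By Lemma \ref{lem:profile}, we can fix $L$ and $S$ so that the matrix
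\[
\mathbf T=\begin{pmatrix}b_1(S_\sharp,S_\flat)&b_0(S_\sharp,S)\\ a_1a_2b_0(S,S_\flat)&b_2\|S\|^2\end{pmatrix}
\]
has positive diagonal entries and negative determinant.

\step{Step 2. Long-wave reduction.}
Fix $V_1,V_2\in C_c^\infty(-L,L)$ such that the vectors $(\int V_l\phi,\int V_l)$, $l=1,2$, are linearly independent. For $\Lambda>0$, $p\in\mathbb R^2$ and small $\eps$, let $U=\Lambda S'+t_1V_1+t_2V_2$, where $t_1,t_2$ are determined by
\begin{equation}\label{speeds}
\int_{-L}^LU\phi_\eps\,dy=\eps p_1,\qquad\int_{-L}^LU\,dy=\eps p_2 .
\end{equation}
Then $U$ is analytic in $(\eps,p)$ and affine in $p$. Since $S'$ is odd, $U=\Lambda S'+O(\eps)$.

Fix $j\ge1$, and let $p$ range in a bounded set. Write
\[
m_k=a_kX+e_kY+n_k,\qquad X,Y\in\mathbb C,\quad(e_1,e_2)=(1,-1),\quad\int_{-L}^Ln_k\,dy=0 .
\]
For small $|\eps|$, the mean-free part of \eqref{mode} can be solved for $n_k$ by a Neumann series. The solution is unique, linear in $(X,Y)$, analytic in $(\eps,p)$, and of size $O(\eps)$. As $q_k=a_kX\phi+e_kY+O(\eps)$, it satisfies
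\begin{equation}\label{corrector}
n_k'=\frac{\ii\eps j\Lambda}{D_k}\big(a_kXS_\flat+e_kYS\big)+O(\eps^2).
\end{equation}
What remains of \eqref{mode} is the pair of scalar equations
\begin{equation}\label{solv}
\ii\eps j\int_{-L}^LUq_k\,dy+2L\eps^2j^2D_k(a_kX+e_kY)=0,\qquad k=1,2 .
\end{equation}
Since $\mathsf R_{\eps,j}-\mathsf R_{\eps,0}=O(\eps^2)$, we have
\[
q_1+q_2=X\phi_\eps+\mathsf K(n_1+n_2)+O(\eps^2),\qquad a_2q_1-a_1q_2=Y+a_2n_1-a_1n_2 .
\]
Integration by parts gives $\int S'\,\mathsf Kn=-\int S_\sharp n'$ and $\int S'n=-\int Sn'$. Using \eqref{speeds} and \eqref{corrector}, we obtain
\begin{align*}
\int U(q_1+q_2)&=\eps p_1X-\ii\eps j\Lambda^2(\mathbf T_{11}X+\mathbf T_{12}Y)+O(\eps^2),\\
\int U(a_2q_1-a_1q_2)&=\eps p_2Y-\ii\eps j\Lambda^2(\mathbf T_{21}X+\mathbf T_{22}Y)+O(\eps^2).
\end{align*}
We take the same two combinations of the equations \eqref{solv} and divide by $\eps^2$. For small $\eps>0$, problem \eqref{mode} is thus equivalent to $\mathbf M_j(\eps,p)(X,Y)^{\mathsf T}=0$, where $\mathbf M_j$ is analytic up to and including $\eps=0$, and
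\begin{equation}\label{Mj}
\mathbf M_j(0,p)=\ii j\operatorname{diag}(p_1,p_2)+j^2\mathbf D,\qquad\mathbf D=\mathbf D_0+\Lambda^2\mathbf T .
\end{equation}
The real matrix $\mathbf D_0$ comes from the second term of \eqref{solv}. It does not depend on $\Lambda$, $p$ or $j$. We fix $\Lambda$ so large that $\mathbf D_{11},\mathbf D_{22}>0$ and $\det\mathbf D<0$.

\step{Step 3. A neutral mode without resonances.}
By \eqref{Mj},
\[
\det\mathbf M_j(0,p)=j^2\big[j^2\det\mathbf D-p_1p_2+\ii j(p_1\mathbf D_{22}+p_2\mathbf D_{11})\big].
\]
Let $p^*=\alpha(\mathbf D_{11},-\mathbf D_{22})$, where $\alpha=\big(-\det\mathbf D/(\mathbf D_{11}\mathbf D_{22})\big)^{1/2}$. Then
\begin{equation}\label{nonres}
\det\mathbf M_j(0,p^*)=j^2(j^2-1)\det\mathbf D .
\end{equation}
The map $p\mapsto\det\mathbf M_1(0,p)$, from $\mathbb R^2$ to $\mathbb C\simeq\mathbb R^2$, vanishes at $p^*$. Its Jacobian there is $2\alpha\mathbf D_{11}\mathbf D_{22}\ne0$. The implicit function theorem gives an analytic curve $p(\eps)$, $|\eps|<\eps_0$, through $p^*$ on which $\det\mathbf M_1=0$. After decreasing $\eps_0$, this Jacobian and the matrix $\mathbf M_1$ are both nonzero along the curve. Hence, for $0<\eps<\eps_0$ and $p=p(\eps)$, the solutions of \eqref{mode} with $j=1$ form a complex line.

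Now let $j\ge2$. Along the curve, \eqref{mode} is a boundary value problem for a linear system of ordinary differential equations in $(m_1,m_2,\psi)$, with coefficients analytic in $\eps$. It has a nonzero solution exactly when its characteristic determinant vanishes, and this determinant is analytic on all of $(0,\eps_0)$. By \eqref{nonres}, it is nonzero for sufficiently small $\eps>0$. Its zeros are therefore countable. We fix $\eps\in(0,\eps_0)$ outside the union of these zero sets over all $j\ge2$. This fixes $\OO$. We put $p^0=p(\eps)$.

For $j=0$ the $m_k$ are constants. Since the $q_k$ have zero mean on $\OO$,
\[
0=\sum_ka_k^{-1}(q_k,m_k)=\sum_ka_k^{-1}\|q_k\|^2+\|\na\Phi\|^2 ,
\]
so this mode has only the zero solution.

\step{Step 4. The nonlinear problem.}
Let $Z$ be the space of pairs of real mean-free $H^1(\OO)$ functions. The weak form of \eqref{steady} is $\mathcal L_pq+\mathcal Q(q)=0$ in $Z'$, where
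\begin{align*}
\langle\mathcal L_pq,\zeta\rangle&=\sum_k\big[D_k(\na(q_k+a_k\Phi),\na\zeta_k)+(u\cdot\na q_k,\zeta_k)\big],\\
\langle\mathcal Q(q),\zeta\rangle&=\sum_kD_kz_k(q_k\na\Phi,\na\zeta_k).
\end{align*}
Both expressions vanish for constant $\zeta$, so no equation is lost by testing in $Z$. The map $\mathcal Q:Z\to Z'$ is bounded and quadratic. The operator $\mathcal L_p$ is a compact perturbation of a coercive one, so it is Fredholm of index zero. By Step 3, the kernel of $\mathcal L_{p^0}$ has real dimension two and lies in the modes $j=\pm1$.

We argue in the manner of \cite{CR}. Fix $q^0\ne0$ in the kernel, let $Z_1$ be the orthogonal complement of the kernel, and set
\[
\mathcal N(s,w,p)=\mathcal L_p(q^0+w)+s\mathcal Q(q^0+w),\qquad(s,w,p)\in\mathbb R\times Z_1\times\mathbb R^2 .
\]
Then $\mathcal N(0,0,p^0)=0$, and the derivative in $(w,p)$ at this point is Fredholm of index zero.

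We claim that this derivative is injective. Suppose it annihilates $(w,\dot p)$. Then $\mathcal L_{p^0+t\dot p}(q^0+tw)=O(t^2)$. Projecting on the mode $j=1$ and repeating the reduction of Step 2 gives
\[
\mathbf M_1(\eps,p^0+t\dot p)(X_t,Y_t)^{\mathsf T}=O(t^2),
\]
where $(X_t,Y_t)$ tends to a nonzero vector as $t\to0$. Hence $\det\mathbf M_1(\eps,p^0+t\dot p)=O(t^2)$. The Jacobian in Step 3 is nonzero, so $\dot p=0$. Then $w$ lies both in the kernel and in $Z_1$, so $w=0$.

The implicit function theorem now gives $w(s)$ and $p(s)$ with $\mathcal N(s,w(s),p(s))=0$ for small $|s|$. For $s\ne0$, the function $q=s(q^0+w(s))$ is a nonzero solution of \eqref{steady} for the flow $u_s$ that corresponds to $p(s)$. By elliptic regularity for the Neumann problem, $q$ is smooth and $\|q\|_{W^{1,4}}\le C|s|$. Thus $c_k=\gamma_k+q_k/z_k$ is positive for small $s$.

\step{Step 5. The force.}
The same concentrations solve the steady ionic equations with velocity $\delta u_s$ and diffusivities $\delta D_k$. Choose $s$ small with $0<s^2\le\delta$, and define
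\[
f=\delta Au_s+\delta^2B(u_s,u_s)+\mathcal P(\rho\na\Phi).
\]
Then $(\delta u_s,c)$ is a steady state of \eqref{sys} with $g=0$, and $\|f\|\le C(\delta+\delta^2)$.

The Navier-Stokes equations with force $f$ have a steady state $v_f$ with $\|\na v_f\|\le\mu_1^{-1/2}\|f\|$. Every solution $v$ satisfies
\[
\frac d{dt}\|v-v_f\|^2+\mu_1\|v-v_f\|^2\le C\|\na v_f\|^2\|v-v_f\|^2 .
\]
For small $\delta$, therefore, $v_f$ attracts all solutions exponentially. The Dirac masses at $(v_f,\gamma)$ and $(\delta u_s,c)$ are distinct ergodic invariant measures of \eqref{sys}.
\end{proof}

\appendix

\section{Construction of the Shear Profile}\label{app}

We use the notation \eqref{flat}, with inner products taken in $L^2(-L,L)$.

\begin{lem}\label{lem:profile}
For every $\vartheta>0$ there are $L>0$ and an even function $S\in C_c^\infty(-L,L)$ such that
\[
0<(S_\sharp,S_\flat)\,\|S\|^2<\vartheta\,(S_\sharp,S)\,(S,S_\flat).
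\]
\end{lem}

\begin{proof}
Write $\mathsf R=\mathsf R_{0,0}$. We have
\[
S_\flat=\phi S-\int_{-L}^y\phi'S,\qquad S_\sharp=S-\int_{-L}^y\mathsf RS' .
\]
Both integral terms extend to compact operators of $S\in L^2$. By density, it suffices to find an even $S\in L^2$ that satisfies the strict inequalities.

Let $b>4$, $L=2b$, and $S^0=\mathbf 1_{(-b,b)}$. Then $S^0_\flat=\phi(b)S^0$. The function $\psi=\mathsf R(S^0)'=\mathsf R(\delta_{-b}-\delta_b)$ is odd, and for $y\ge0$ it equals
\[
\psi(y)=-\frac{\sinh(y\wedge b)\,\sinh(L-y\vee b)}{\sinh L}.
\]
Since $\mathsf K(S^0)'=-\psi''$, we have $S^0_\sharp=\psi'(L)-\psi'$. Therefore
\[
(S^0_\sharp,S^0)=2b\psi'(L)-2\psi(b)=\frac{b+\sinh b}{\cosh b}=:\nu\in(0,2).
\]

Now let $S=S^0+\sqrt b\,\cos(ny)\mathbf 1_{(-1,1)}$ and let $n\to\infty$. The added term tends weakly to $0$, and its square tends weakly to $\frac b2\mathbf 1_{(-1,1)}$. Note that $\frac b2\int_{-1}^1\phi=\phi(b)\nu'$, where $\nu'=b\sinh1/\cosh b\in(0,1)$. By the compactness noted above,
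\begin{align*}
\|S\|^2&\to3b,&(S_\sharp,S)&\to b+\nu,\\
(S,S_\flat)&\to\phi(b)(2b+\nu'),&(S_\sharp,S_\flat)&\to\phi(b)(\nu+\nu').
\end{align*}
All four limits are positive, and
\[
\lim_{n\to\infty}\frac{(S_\sharp,S_\flat)\|S\|^2}{(S_\sharp,S)(S,S_\flat)}=\frac{3b(\nu+\nu')}{(b+\nu)(2b+\nu')}<\frac9{2b}.
\]
It remains to take $b>9/(2\vartheta)$ and then $n$ large.
\end{proof}

\end{document}
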